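# Wide ribbons with a curved cross-section: the sharp energy of Codazzi incompatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a prestrained elastic ribbon of width $h$ and thickness $\delta$. Its midsurface is flat, its midline has geodesic curvature $\kappa$, and its cross-section has spontaneous curvature $k$. Such data violate the Codazzi equations. In the wide-ribbon limit, where $\delta\to0$ before $h\to0$, we prove that the minimal energy is asymptotic to an explicit multiple of $\delta^2h^{2/3}\int k^2|\kappa|^{2/3}$. We compute the corresponding $\Gamma$-limit and show that minimizers twist spontaneously at a rate of order $h^{1/3}$. For $h^{5/2}\ll\delta\ll h^2$ we obtain the sharp asymptotics of the three-dimensional energy, which is then of order $h^6$.

## 1. Introduction

A ribbon is an elastic body with three well separated dimensions: a length $\ell$, a width $h$ and a thickness $\delta$. Growth, swelling or printing can give it a preferred metric and a preferred curvature that no surface in $\mathbb R^3$ realizes. It is then called Gauss-incompatible or Codazzi-incompatible, according to the equation that fails.

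This paper determines the energy and the shape, in the wide-ribbon limit, of a basic Codazzi-incompatible ribbon: a flat strip that is curved in its own plane and whose cross-section tends to curl.

The rigidity estimate of Friesecke, James and Müller [6] has led to one-dimensional theories for thin-walled beams with a rectangular cross-section [5] and with a curved one [1]. Inextensible ribbons are treated in [3, 4, 16]. Codazzi incompatibility was explored by experiments and formal asymptotics in [10, 18]. The first rigorous study of the resulting shape transitions is due to Maor and Mora [12]; see also [17]. They consider *narrow* ribbons, for which $h^2\ll\delta$, and *wide* ribbons, for which $\delta\to0$ first.

Let $S_h$ be the planar strip of width $h$ around a curve with tangent $\tau$, normal $n$ and curvature $\kappa$. Let $B$ be the preferred second fundamental form. The energy of a wide ribbon, divided by $\delta^2$, is
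$$\mathcal E_h(u)=\frac1{24h}\int_{S_h}Q_2(\Pi_u-B),$$
where $u$ is an isometric immersion of $S_h$ and $\Pi_u$ is its second fundamental form.

Suppose that $B$ has rank one on the midline. A narrow Codazzi-incompatible ribbon has energy of order $\delta^2h^2$. By [12], a wide ribbon can have a larger order only if the midline is somewhere tangent to the kernel of $B$. The main example is the ribbon of [18], for which this happens everywhere:
$$B=k\,n\otimes n\quad\text{on the midline}.\tag{1.1}$$
The order of $\inf\mathcal E_h$ in this case was left open in [12]. To our knowledge the best available bounds are $h^2\ll\inf\mathcal E_h\lesssim h^{2/3}$, both from that paper. In particular, we claim no novelty for the exponent in the upper bound.

Our main result (Corollary 6.3) is that, under (1.1),
$$\lim_{h\to0}\frac{\inf\mathcal E_h}{h^{2/3}}=\frac{\mathbb D}{8}\Big(\frac{(1-\sigma)^2}{12}\Big)^{1/3}\int_0^\ell k^2|\kappa|^{2/3}\,dx.\tag{1.2}$$
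Here $\sigma$ is the Poisson ratio and $\mathbb D$ is the plate modulus.

More precisely, let $\theta$ be the twist divided by $h^{1/3}$. Theorems 5.2 and 6.2 show that $h^{-2/3}\mathcal E_h$ $\Gamma$-converges to
$$\mathcal J(\theta)=\frac{\mathbb D}{24}\int_0^\ell f\big(x,\max\{|\theta|,\theta_*\}\big)\,dx,\tag{1.3}$$
where
$$f(x,\theta)=2(1-\sigma)\theta^2+\frac{\kappa^2k^6}{12\,\theta^4},\qquad \theta_*=k\Big(\frac{\kappa^2}{12(1-\sigma)}\Big)^{1/6}.\tag{1.4}$$
Along almost minimizers the modulus of the rescaled twist converges strongly to $\theta_*$. The ribbon therefore twists although the data (1.1) prefer no handedness.

We also consider a single point of tangency. If the kernel of $B$ turns there at a nonzero rate in the plane, then $\inf\mathcal E_h\ge ch$ (Proposition 5.3). This is sharp up to a logarithm (Proposition 6.4). So the necessary condition of [12] is also sufficient when the tangency is nondegenerate.

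Finally, we let $\delta$ and $h$ vanish together. Under (1.1), Theorem 7.2 gives the exact asymptotics of the three-dimensional minimal energy for $h^{5/2}\ll\delta\ll h^2$. It is of order $h^6$, which differs from both the narrow and the wide law.

A similar structure appears in Davoli's analysis of thin-walled beams [1]. She describes a beam by its twist, the bending $b$ of its cross-section, and its axial strain $g$. She shows that the curvature of the cross-section imposes a compatibility condition on these quantities, which depends on the relative size of $\delta$ and $h$. The ribbon (1.1) is a thin-walled beam with a curved cross-section, and we find the conditions
$$\theta^2\,\partial_sb=\kappa k^3\quad\text{for wide ribbons},\qquad \partial_s^3g=\kappa k^2\quad\text{for }h^{5/2}\ll\delta\ll h^2,$$
where $s$ is the rescaled transversal variable.

The first condition is nonlinear, and the twist can oscillate, so it must be proved for Young measures. We use an anisotropic Lipschitz estimate for the rulings of $u$. We then subtract two families of conservation laws, whose singular terms cancel. Combining entropies with Young measures goes back to Tartar [19]; see [2] for a variational use.

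Two questions remain open. We do not remove the logarithm at isolated tangencies. For $\delta\lesssim h^{5/2}$, outside the iterated limit, we only bound the three-dimensional minimal energy between multiples of $\min\{h^6,\delta^2h\}$ and $\min\{h^6,\delta^2h^{2/3}\}$.

Section 2 fixes the setting and Section 3 collects the tools. The compatibility identities are proved in Section 4. Section 5 contains the lower bounds and Section 6 the constructions. Section 7 treats ribbons of intermediate thickness.

**Notation.** Constants $c,C$ do not depend on $h$, $\delta$ or the deformation. Subscripts $x,y,s$ denote partial derivatives. A $2\times2$ matrix is identified with the $3\times3$ matrix obtained by adding zeros. Throughout, $\varepsilon:=h^{1/3}$.

## 2. Setting of the problem

Let $\gamma:[0,\ell]\to\mathbb R^2$ be a smooth simple curve parametrized by arclength. Let $(\tau,n)$ be its positive frame, so that $\gamma'=\tau$ and $\tau'=\kappa n$. For small $h$ set
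$$S_h:=\{\gamma(x)+y\,n(x):\ 0<x<\ell,\ |y|<h/2\}.$$
We write $y=hs$ and regard functions on $S_h$ as functions of $(x,s)\in\omega:=(0,\ell)\times(-\frac12,\frac12)$. The area element is $hJ\,dx\,ds$, with $J:=1-\kappa y$.

Let $B$ be a smooth field of symmetric $2\times2$ matrices near the curve. We assume that $B(\gamma(x))$ has eigenvalues $0$ and $k(x)>0$. Its kernel is spanned by $\cos\alpha_0\,\tau+\sin\alpha_0\,n$ for a smooth function $\alpha_0(x)$. A point where $\sin\alpha_0=0$ is a *tangency point*. Condition (1.1) means that $\alpha_0\equiv0$. When needed, $\gamma$, $k$ and $\alpha_0$ are extended smoothly beyond $[0,\ell]$.

The energy of $U\in W^{1,2}(S_h\times(-\frac\delta2,\frac\delta2);\mathbb R^3)$ is
$$\mathcal I_{\delta,h}(U):=\frac1{\delta h}\int_{S_h\times(-\frac\delta2,\frac\delta2)}W\big(\nabla U\,(I-zB)^{-1}\big),$$
where $z$ is the thickness variable. The continuous density $W:\mathbb R^{3\times3}\to[0,+\infty]$ satisfies:

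- (H1) $W(RAR')=W(A)$ for all $R,R'\in SO(3)$;
- (H2) $W(I)=0$ and $W(A)\ge c\,\mathrm{dist}^2(A,SO(3))$;
- (H3) $W$ is $C^2$ near $SO(3)$.

Let $Q_3:=D^2W(I)$. Let $Q_2(A)$ be the minimum of $Q_3$ over all matrices with upper left block $A$. For symmetric $A$,
$$Q_2(A)=\mathbb D\big((1-\sigma)|A|^2+\sigma(\operatorname{tr}A)^2\big),\qquad \mathbb D=\frac{\mathbb E}{1-\sigma^2},$$
with Young modulus $\mathbb E>0$ and $\sigma\in(-1,\frac12)$. We have $Q_3(\mathrm{diag}(1,-\sigma,-\sigma))=\mathbb E$ and $Q_2(A)\ge\mathbb E\,(A\tau\cdot\tau)^2$.

An *isometry* is a map $u\in W^{2,2}(S_h;\mathbb R^3)$ with $\nabla u^T\nabla u=I$. We denote its unit normal by $\nu_u$ and put $\Pi_u:=\nu_u\cdot\nabla^2u$. The functional $\mathcal E_h$ is defined on isometries. For fixed $h$, it is known that $\delta^{-2}\inf\mathcal I_{\delta,h}\to\inf\mathcal E_h$ as $\delta\to0$; see [11, 12]. This interprets our results on $\mathcal E_h$, but is not used in the proofs.

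Write
$$\Pi_u=L\,\tau\otimes\tau+M(\tau\otimes n+n\otimes\tau)+N\,n\otimes n .$$
The Codazzi equations $\operatorname{curl}\Pi_u=0$ become
$$(JL)_y=M_x-\kappa N,\tag{2.1}$$
$$(JM)_y=N_x+\kappa M.\tag{2.2}$$
If $\det B\equiv0$, the residual of $B$ in (2.1) at a tangency point is $k(\kappa+\alpha_0')$.

The rescaled *twist* and *cross-sectional bending* of $u$ are
$$\theta_h:=\frac M\varepsilon,\qquad b_h:=\frac{N-k}\varepsilon .$$
In (1.4), the last term of $f$ is understood to be zero where $\kappa=0$, and $+\infty$ if $\theta=0\ne\kappa$. We put
$$\hat f(x,\theta):=f(x,\max\{|\theta|,\theta_*(x)\}).$$
This function is continuous, convex in $\theta$, of quadratic growth, and not larger than $f$. Its minimum in $\theta$ is $f(x,\theta_*)=3(1-\sigma)\theta_*^2$.

## 3. Preliminary results

We use two known theorems. The first is needed only in Section 7.

**Theorem 3.1** ([6]). *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. For each $U\in W^{1,2}(\Omega;\mathbb R^3)$ there is $R\in SO(3)$ with*
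$$\|\nabla U-R\|_{L^2}\le C\|\mathrm{dist}(\nabla U,SO(3))\|_{L^2}.$$
*The constant is invariant under dilations, and uniform over uniformly bi-Lipschitz images of $\Omega$.*

**Theorem 3.2** ([7, 8, 9, 14, 15]). *Let $u$ be an isometry. Then $\nabla u$ is continuous in $S_h$, $\det\Pi_u=0$ a.e., and $\operatorname{curl}\Pi_u=0$ in distributions. Let $F$ be the set of points near which $\nabla u$ is not constant. Then $F$ is a disjoint union of open segments with endpoints on $\partial S_h$, and $\nabla u$ is constant on each of them.*

These segments are the *rulings*. At a point of $F$ let $\cos\alpha\,\tau+\sin\alpha\,n$ be the direction of the ruling, and put
$$a:=\varepsilon^{-1}\tan\alpha\in\mathbb R\cup\{\infty\}.$$
Compactly supported functions of $a$ are taken to vanish at $a=\infty$.

Since rulings do not cross, their direction is locally Lipschitz on $F$. Extend it locally to a Lipschitz vector field and take difference quotients of $\nabla u$ along the flow. This shows that $\Pi_u$ annihilates the ruling direction a.e. on $F$. Hence, almost everywhere,
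$$M=-\varepsilon aN\ \text{ on }F\cap\{a\ne\infty\},\qquad N=0\ \text{ on }F\cap\{a=\infty\},\qquad \Pi_u=0\ \text{ off }F.\tag{3.1}$$

The rulings cannot in general be extended across the flat regions. The next lemma extends functions of their slope instead.

**Lemma 3.3.** *Let $K\subset\omega$ be a compact rectangle and $G\in C_c^\infty(\mathbb R)$. For small $h$ and every isometry $u$, there is a Lipschitz function $\widehat G$ on $K$, equal to $G(a)$ on $F\cap K$, with*
$$|\widehat G|+\varepsilon^2|\widehat G_x|+|\widehat G_s|\le C.\tag{3.2}$$
*Almost everywhere on $F\cap K$,*
$$\varepsilon\,\widehat G_x+\varepsilon^{-1}Ja\,\widehat G_s=-\kappa(1+\varepsilon^2a^2)\,G'(a).\tag{3.3}$$
*If two such functions satisfy $G_2'(a)=aG_0'(a)$, then $(\widehat G_2)_s=a\,(\widehat G_0)_s$ a.e. on $F\cap K$.*

Here $\nabla\widehat G=0$ a.e. on the part of $F\cap K$ where $a\notin\operatorname{supp}G$, and all terms are read as zero there.

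*Proof.* Let $\operatorname{supp}G\subset(-R,R)$. Take $P=(x,s)$ and $P'=(x',s')$ in $F\cap K$, with $|a(P)|\le R$, and put
$$d:=\varepsilon^{-2}|x-x'|+|s-s'|.$$
We claim that $|a(P)-a(P')|\le Cd$ whenever $d\le d_0$, where $d_0>0$ does not depend on $h$ or $u$.

Use Cartesian coordinates centred at $P$, with axes $\tau(x)$ and $n(x)$. Dilate the first by $\varepsilon^{-2}$ and the second by $\varepsilon^{-3}$. For $|x'-x|\le\varepsilon^2$, the resulting map is $O(\varepsilon)$-close in $C^1$ to the identity in the variables $(\varepsilon^{-2}(x'-x),s'-s)$. Hence the image of $S_h$ contains a disc of fixed radius around the origin, and the image of $P'$ is within $Cd$ of the origin.

The images of the two rulings are straight lines that coincide or do not meet in this disc. So they form an angle at most $Cd$. Their slopes are
$$a(P)\qquad\text{and}\qquad \varepsilon^{-1}\tan\Big(\alpha(P')+\int_x^{x'}\kappa\Big).$$
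Since the integral is $O(\varepsilon^2d)$, the claim follows.

Thus $G(a)$ is bounded and Lipschitz on $F\cap K$ for the distance $d$, with uniform constants. A truncated McShane extension gives $\widehat G$ and (3.2).

Along a ruling with $a\ne\infty$ we have $dy/dx=J\tan\alpha$ and $d\alpha/dx=-\kappa$. Equivalently,
$$\frac{ds}{dx}=\varepsilon^{-2}Ja,\qquad \frac{da}{dx}=-\varepsilon^{-1}\kappa(1+\varepsilon^2a^2).$$
The ruling lies in $F$, so (3.3) holds at its points of differentiability of $\widehat G$.

Finally, $a$ has a Lipschitz extension $\tilde a$ from the set $F\cap K\cap\{|a|\le R\}$. On that set $\widehat G=G(\tilde a)$, and so $\nabla\widehat G=G'(a)\nabla\tilde a$ a.e. there. This gives the last assertion. ∎

## 4. Compatibility between twist and cross-sectional bending

The identities of this section hold for every isometry. For a test function $\varphi$ put
$$\mathcal R_h(\varphi):=\varepsilon\int_\omega(1+b_h^2)\big(|\varphi|+|\varphi_s|+\varepsilon|\varphi_x|\big)\,dx\,ds .$$

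**Proposition 4.1.** *Let $K\subset\omega$ be a compact rectangle. Let $H\in C_c^\infty(\mathbb R)$ have zero integral, and put $\overline H(a):=\int_{-\infty}^aH$. For small $h$, every isometry $u$ and every smooth $\varphi$ supported in the interior of $K$,*
$$\Big|\int_Fa^2H(a)\,\varphi_s\,dx\,ds\Big|\le C\mathcal R_h(\varphi),\tag{4.1}$$
$$\Big|\int_F\Big(b_h\,a^2H(a)\,\varphi_s+\kappa k\,H(a)\,\varphi-\varepsilon k\,\overline H(a)\,\varphi_x\Big)dx\,ds\Big|\le C\mathcal R_h(\varphi).\tag{4.2}$$

*Proof.* Define
$$G_1:=aH,\qquad G_2:=a^2H,\qquad G_0:=aH+\overline H .$$
All three have compact support, because $\int H=0$. Moreover $G_2'=aG_0'$.

**Step 1.** The weak form of (2.2) is
$$\int_\omega\big(N\zeta_x-\varepsilon^{-3}JM\zeta_s\big)=\int_\omega\kappa M\zeta .$$
It holds for Lipschitz $\zeta$ with compact support. Take $\zeta=\varepsilon\varphi\widehat G_1$. By (3.1) and (3.3),
$$\int_FN\big(\varepsilon G_1\varphi_x+\varepsilon^{-1}JG_2\varphi_s-\kappa G_1'\varphi\big)=\varepsilon^2\int_F\kappa N\,(a^2G_1'-aG_1)\,\varphi=O(\mathcal R_h(\varphi)).\tag{4.3}$$

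**Step 2.** By Lemma 3.3, the function
$$\varepsilon(\widehat G_0)_x+\varepsilon^{-1}J(\widehat G_2)_s$$
equals $-\kappa(1+\varepsilon^2a^2)G_0'(a)$ a.e. on $F\cap K$. It is $O(\varepsilon^{-1})$ on $K\setminus F$. We multiply it by $k\varphi$ and integrate by parts over $K$.

Off $F$ we have $N=0$, so $1\le C\varepsilon^2b_h^2$ there. Consequently every integral over $K\setminus F$ is $O(\mathcal R_h(\varphi))$. The same holds for the terms containing $k'$, $J_s=-\kappa h$ or $\varepsilon^2a^2$. We obtain
$$\int_Fk\big(\varepsilon G_0\varphi_x+\varepsilon^{-1}JG_2\varphi_s-\kappa G_0'\varphi\big)=O(\mathcal R_h(\varphi)).\tag{4.4}$$
Replacing $\varphi$ by $\varphi/k$ and multiplying by $\varepsilon$ gives (4.1).

**Step 3.** Subtract (4.4) from (4.3). Since $N=k+\varepsilon b_h$, the two terms of order $\varepsilon^{-1}$ combine into $Jb_hG_2\varphi_s$. For the others we use
$$NG_1-kG_0=-k\overline H+\varepsilon b_hG_1,\qquad NG_1'-kG_0'=-kH+\varepsilon b_hG_1'.$$
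As $J=1+O(\varepsilon^3)$, this proves (4.2). ∎

The condition $\int H=0$ reflects the fact that rulings can turn through the direction $n$, where $a$ passes from $+\infty$ to $-\infty$. We remove it in the next section by a logarithmic cut-off.

## 5. Compactness and liminf inequality

We use the standard properties of Young measures [13]. They represent the weak limits of equi-integrable compositions, and they give a lower bound for nonnegative continuous integrands.

**Theorem 5.1.** *Assume (1.1), and let $\mathcal E_h(u_h)\le Ch^{2/3}$. Then $(\theta_h,b_h)$ is bounded in $L^2(\omega)$, and $L/\varepsilon\to0$ in measure.*

*Let $\mu_{x,s}$ be the Young measure generated by a subsequence of $(\theta_h,b_h)$. Denote by $\langle\cdot\rangle_x$ the expectation for the probability measure $\mu_{x,s}(d\theta,db)\,ds$. Then, for a.e. $x$, the variables $\theta$ and $s$ are independent, and the conditional expectation of $sb$ satisfies*
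$$\theta^2\,\langle sb\,|\,\theta\rangle_x=\frac{\kappa k^3}{12}\quad\text{almost surely}.\tag{5.1}$$
*In particular, the weak limit of $\theta_h$ depends only on $x$.*

*Proof.* Since $B=k\,n\otimes n+O(h)$ on $S_h$, the functions $L/\varepsilon$, $\theta_h$ and $b_h$ are bounded in $L^2(\omega)$. So the set $\{N<k/2\}$ has measure $O(\varepsilon^2)$. Almost every other point belongs to $F$, and there
$$L/\varepsilon=\varepsilon\theta_h^2/N,\qquad a=-\theta_h/N .$$
Therefore $L/\varepsilon\to0$ in measure. Also $1_FG(a)-G(-\theta_h/k)\to0$ boundedly in measure, for every $G\in C_c(\mathbb R)$.

From now on $a$ stands for the variable $-\theta/k$, and $[\,\cdot\,]$ denotes integration against $\mu_{x,s}$. For fixed $\varphi$ we have $\mathcal R_h(\varphi)\to0$. Proposition 4.1 then gives, in distributions on $\omega$,
$$\partial_s[a^2H(a)]=0,\qquad \partial_s[b\,a^2H(a)]=\kappa k\,[H(a)],\tag{5.2}$$
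for all $H\in C_c^\infty(\mathbb R)$ with zero integral.

For $R>2$ choose $\eta_R\in C_c^\infty(1,R)$ with
$$\int\eta_R=1,\qquad 0\le\eta_R(a)\le\frac2{a\log R}.$$
Then
$$[\eta_R]+[a^2\eta_R]+[\,|b|\,a^2\eta_R]\le\frac2{\log R}\,[\,1+|a|+|ab|\,].$$
The right-hand side tends to zero in $L^1(\omega)$, because $\mu$ has finite second moments. Apply (5.2) to $H-(\int H)\eta_R$ and let $R\to\infty$. This shows that (5.2) holds for every $H\in C_c^\infty(\mathbb R)$.

We use (5.2) for a countable dense family of functions $H$, and fix $x$ outside a null set. By the first identity, the law of $a$ under $\mu_{x,s}$, restricted to $\{a\neq0\}$, does not depend on $s$. Its total mass is one, so the whole law does not depend on $s$. This is the stated independence.

By the second identity, $s\mapsto[b\,a^2H(a)]$ is then affine with slope $\kappa k\langle H(a)\rangle_x$. Multiplying by $s$ and integrating gives
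$$\langle s\,b\,a^2H(a)\rangle_x=\frac{\kappa k}{12}\langle H(a)\rangle_x .$$
Since $H$ is arbitrary, (5.1) follows. ∎

**Theorem 5.2.** *Assume (1.1). If $\theta_h\rightharpoonup\bar\theta$ in $L^2(\omega)$, with $\bar\theta\in L^2(0,\ell)$, then*
$$\liminf_{h\to0}h^{-2/3}\mathcal E_h(u_h)\ge\mathcal J(\bar\theta).$$

*Proof.* We may assume that the liminf is a finite limit and that Theorem 5.1 applies. Since $L/\varepsilon\to0$ in measure,
$$\lim h^{-2/3}\mathcal E_h(u_h)\ge\frac{\mathbb D}{24}\int_0^\ell\big\langle2(1-\sigma)\theta^2+b^2\big\rangle_x\,dx.\tag{5.3}$$

If $\kappa(x)\ne0$, then (5.1) shows that $\theta\ne0$ almost surely, and we set $\beta:=\kappa k^3/\theta^2$. By (5.1) and independence,
$$\langle sb\,|\,\theta\rangle_x=\frac\beta{12},\qquad \langle s^2\,|\,\theta\rangle_x=\frac1{12}.$$
Hence
$$\langle b^2\,|\,\theta\rangle_x=\frac{\beta^2}{12}+\langle(b-\beta s)^2\,|\,\theta\rangle_x .$$
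If $\kappa(x)=0$, this is trivially true with $\beta:=0$. So the right-hand side of (5.3) equals
$$\frac{\mathbb D}{24}\int_0^\ell\Big(\langle f(x,\theta)\rangle_x+\langle(b-\beta s)^2\rangle_x\Big)dx.\tag{5.4}$$
We conclude by using $f\ge\hat f$, Jensen's inequality and $\langle\theta\rangle_x=\bar\theta(x)$. ∎

The last term in (4.2) has played no role so far. It becomes relevant near a single tangency point.

**Proposition 5.3.** *Let $x_0\in(0,\ell)$ be a tangency point with $\kappa(x_0)+\alpha_0'(x_0)\ne0$. Then $\inf\mathcal E_h\ge ch$ for small $h$.*

*Proof.* Suppose that $\mathcal E_h(u_h)=o(h)$ along a sequence. Put $x=x_0+\varepsilon\xi$ and $p:=\alpha_0'(x_0)$. In the variables $(\xi,s)$ we have $\varepsilon^{-1}(\Pi_{u_h}-B)\to0$ in $L^2_{\rm loc}$.

On the midline, the last two entries of $B$ are $-k\sin\alpha_0\cos\alpha_0$ and $k\cos^2\alpha_0$. Therefore $b_h\to0$ and $\theta_h\to-k(x_0)p\,\xi$ in $L^2_{\rm loc}$. By (3.1), $1_F\to1$ and $a\to p\,\xi$ locally in measure.

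Apply (4.2) with $\varphi=\varepsilon^{-1}\phi(\xi,s)$, where $\phi$ is a fixed test function. Then $\mathcal R_h(\varphi)=O(\varepsilon)$, and in the limit
$$0=\int\big(\kappa(x_0)H(p\xi)\,\phi-\overline H(p\xi)\,\phi_\xi\big)=(\kappa(x_0)+p)\int H(p\xi)\,\phi .$$
Choosing $H(0)\ne0$ and a suitable $\phi$ gives a contradiction. ∎

## 6. Construction of the recovery sequence

We prescribe the rulings along the midline, as in [3, 4]. Their direction will be $n+q\tau$. We need estimates that allow $q$ to be large.

**Lemma 6.1.** *Fix $C_0>0$ and let $h$ be small. Let $q$ be a Lipschitz function on a fixed neighbourhood of $[0,\ell]$, with $|q|\le C_0/\varepsilon$ and $h|q'|\le1$. Put*
$$m:=\tau-qn,\qquad \lambda:=q'-\kappa(1+q^2).$$
*Each point $P=\gamma(x)+yn(x)$ of $S_h$ can be written as*
$$P=\gamma(\xi)+r\big(n(\xi)+q(\xi)\tau(\xi)\big),\qquad |\xi-x|\le C\varepsilon^2,\qquad|r-y|\le C\varepsilon^4.$$
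*There is an isometry $u\in W^{2,\infty}(S_h;\mathbb R^3)$ with*
$$\Pi_u(P)=\frac{k(\xi)}{1+r\lambda(\xi)}\,\frac{m(\xi)\otimes m(\xi)}{1+q(\xi)^2}.\tag{6.1}$$
*If $\cot\alpha=q$, the points with $\xi$ in a set $I$ contribute to $\mathcal E_h(u)$ at most*
$$C\int_I\Big(\sin^2(\alpha-\alpha_0)+h^2(1+q^2)^2+h^2q'^2\Big)d\xi.\tag{6.2}$$

*Proof.* Consider $\Lambda(\xi):=(P-\gamma(\xi))\cdot m(\xi)$ for $|\xi-x|\le2C_0\varepsilon^2$. On this interval,
$$(P-\gamma(\xi))\cdot n(\xi)=y+O(\varepsilon^4),\qquad \Lambda'=-1-yq'+O(\varepsilon)\le-\tfrac13 .$$
Since $|\Lambda(x)|\le C_0\varepsilon^2/2$, there is a unique zero $\xi=\xi(P)$, and it is Lipschitz in $P$. Put $r:=(P-\gamma(\xi))\cdot n(\xi)$. At the zero, $\Lambda'=-(1+r\lambda)$, so
$$\nabla\xi=\frac m{1+r\lambda}.$$

Let $\rho:=k/(1+q^2)$. Let $(d_1,d_2,d_3)$ be a positive orthonormal frame solving
$$d_1'=\kappa d_2+\rho\,d_3,\qquad d_2'=-\kappa d_1-q\rho\,d_3,\qquad d_3'=-\rho\,d_1+q\rho\,d_2 .$$
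Let $\Gamma'=d_1$ and $D:=d_1\otimes\tau+d_2\otimes n$. Then $D'=\rho\,d_3\otimes m$. Define
$$u(P):=\Gamma(\xi)+D(\xi)\big(P-\gamma(\xi)\big).$$
Because $\Lambda(\xi)=0$, we get $\nabla u=D(\xi)$. So $u$ is an isometry with normal $d_3(\xi)$, and a second differentiation gives (6.1).

For (6.2), note that $|\xi-x|\le Ch(1+|q(\xi)|)$. Note also that the area element in the coordinates $(\xi,r)$ is $1+r\lambda\in[\frac13,2]$. ∎

**Theorem 6.2.** *Assume (1.1). For every $\theta\in L^2(0,\ell)$ there are isometries $u_h$ with $\theta_h\rightharpoonup\theta$ in $L^2(\omega)$ and*
$$\limsup_{h\to0}h^{-2/3}\mathcal E_h(u_h)\le\mathcal J(\theta).$$

*Proof.* **Step 1: piecewise constant twist without zeros.** Let $\theta$ take finitely many nonzero values on finitely many intervals. Put $q:=-k/(\varepsilon\theta)$ outside intervals of length $\varepsilon^{3/2}$ centred at the jumps. Interpolate affinely inside them. Then $h|q'|\le C\varepsilon^{1/2}$, so Lemma 6.1 applies.

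If $\xi$ is outside these intervals, then
$$r\lambda=-\varepsilon\,\frac{\kappa k^2}{\theta^2}\,s+O(\varepsilon^2).$$
The frames at $x$ and $\xi$ differ by $O(\varepsilon^2)$. Hence (6.1) gives
$$\frac{\Pi_{u_h}-B}\varepsilon=\theta\,(\tau\otimes n+n\otimes\tau)+\frac{\kappa k^3}{\theta^2}\,s\;n\otimes n+O(\varepsilon).$$

On a transition interval where $q$ changes sign, $|q'|\ge c\,\varepsilon^{-5/2}$. On the other transition intervals, $|q|\ge c/\varepsilon$. In both cases
$$\int\frac{d\xi}{1+q^2}\le C\varepsilon^{5/2}.$$
The remaining terms of (6.2) are also $O(\varepsilon^{5/2})$, which is $o(\varepsilon^2)$. Thus $\theta_h\to\theta$ in $L^2(\omega)$ and
$$h^{-2/3}\mathcal E_h(u_h)\to\frac{\mathbb D}{24}\int_0^\ell f(x,\theta)\,dx .$$

**Step 2: relaxation.** Since $\mathcal J$ is continuous on $L^2$, we may assume that $\theta$ is piecewise constant. Choose a positive piecewise constant function $\vartheta\ge\max\{|\theta|,\theta_*\}$ that is uniformly close to this maximum.

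Alternate the values $\pm\vartheta$ on fine intervals, in the proportions $\frac12(1\pm\theta/\vartheta)$. The resulting functions are as in Step 1 and converge weakly to $\theta$. Since $f$ is even, their limit energy is $\mathcal J(\vartheta)$, which is as close to $\mathcal J(\theta)$ as we wish.

All these functions lie in a bounded subset of $L^2$, where the weak topology is metrizable. A diagonal argument completes the proof. ∎

**Corollary 6.3.** *Assume (1.1). Then (1.2) holds. If $\mathcal E_h(u_h)=\inf\mathcal E_h+o(h^{2/3})$, then, strongly in $L^2(\omega)$,*
$$|\theta_h|\to\theta_*,\qquad b_h\to k\,\big(12(1-\sigma)\kappa\big)^{1/3}s ,$$
*where the real cube root is meant.*

*Proof.* Theorems 5.1, 5.2 and 6.2 give
$$h^{-2/3}\inf\mathcal E_h\to\min\mathcal J=\frac{\mathbb D(1-\sigma)}8\int_0^\ell\theta_*^2\,dx,$$
which is (1.2).

For almost minimizers, equality holds in (5.3), and (5.4) equals $\min\mathcal J$. So every limiting Young measure is concentrated on $|\theta|=\theta_*$ and $b=\beta s$. This gives the stated limits in measure. Equality in (5.3) also makes $\theta_h^2+b_h^2$ equi-integrable, so the convergence is strong. ∎

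**Proposition 6.4.** *Suppose that there are finitely many tangency points, all in $(0,\ell)$, and that $\alpha_0'\ne0$ at each. Then $\inf\mathcal E_h\le Ch|\log h|$ for small $h$.*

*Proof.* Fix a large constant $A$. At distance at least $A\varepsilon$ from the tangency points, take $q=\cot\alpha_0$. This part contributes to (6.2) at most
$$Ch^2\Big(1+\int_{A\varepsilon}^\infty\xi^{-4}\,d\xi\Big)\le Ch .$$

On each remaining interval, interpolate so that $\int_0^q\sqrt{1+t^2}\,dt$ is affine in $\xi$. This quantity changes by about $(\alpha_0'A\varepsilon)^{-2}$ over a length $2A\varepsilon$. For $A$ large we therefore have
$$c\le h|q'|\sqrt{1+q^2}\le1,$$
and Lemma 6.1 applies. The interval contributes at most
$$Ch+Ch\int_{|q|\le C/\varepsilon}\frac{dq}{\sqrt{1+q^2}}\le Ch|\log h| .$$
∎

## 7. Ribbons of intermediate thickness

We return to the three-dimensional energy and assume (1.1). As in [1, 6], we apply the rigidity estimate on the scale of the thickness. Here it produces a smooth midsurface.

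**Lemma 7.1.** *Let $\delta\le h^2$ and $E:=\mathcal I_{\delta,h}(U)\le C_0\delta^2h$, with $h$ small. Put $E':=E+\delta^4$ and $S':=\{P\in S_h:\mathrm{dist}(P,\partial S_h)>\delta\}$. There are a smooth immersion $v:S'\to\mathbb R^3$ and a function $0\le\eta\le Ch$ with $\frac1h\int_{S'}\eta^2\le CE'$, such that the strain $e:=\frac12(\nabla v^T\nabla v-I)$ satisfies*
$$|e|\le C\eta,\qquad|\partial_{ij}v-B_{ij}\nu_v|\le C\eta/\delta,\tag{7.1}$$
$$\frac1{2h}\int_{S'}Q_2(e)\le E+o(1)E'+C\delta^2\sqrt{E'}.\tag{7.2}$$
*Here $o(1)\to0$ as $h\to0$.*

*Proof.* Write $A:=\nabla U(I-zB)^{-1}$. For $P\in S'$ let $Z_P$ be the cylinder $\{(P+\xi,z):|\xi|<\delta,\ |z|<\delta/2\}$, and put
$$\eta(P)^2:=\delta^4+\frac1{|Z_P|}\int_{Z_P}W(A).$$
Then $\eta^2\le\delta^4+CEh/\delta^2\le Ch^2$. The integral bound on $\eta$ follows from Fubini's theorem.

On $Z_P$ consider the map
$$\Theta(\xi,z):=\big(\xi-zB(P)\xi,\ z+\tfrac12B(P)\xi\cdot\xi\big).$$
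With the skew matrix $T:=e_3\otimes B(P)\xi-B(P)\xi\otimes e_3$, we have
$$\nabla\Theta=I-zB(P)+T=\exp(T)\big(I-zB(P+\xi)\big)+O(\delta^2).$$
Apply Theorem 3.1 to $U\circ\Theta^{-1}$. We obtain $R\in SO(3)$ such that $G:=R^TA\exp(-T)-I$ has mean square at most $C\eta^2$ on $Z_P$. Moreover
$$R^T\nabla U=\nabla\Theta+G+O(\delta|G|+\delta^2),\qquad W(A)=W(I+G),\tag{7.3}$$
the last identity by (H1).

Let $v$ be the average of $U$ in $z$, convolved with a nonnegative radial mollifier supported in the disc of radius $\delta$. Denote the corresponding weighted mean on $Z_P$ by $\{\cdot\}$. Integrating (7.3) against the mollifier and its derivatives gives
$$R^T\partial_iv(P)=e_i+\{G\}e_i+O(\delta\eta+\delta^2),\qquad R^T\partial_{ij}v(P)=B_{ij}(P)e_3+O(\eta/\delta).$$
This proves (7.1).

Let $G'$ equal $G$ where $|G|\le\sqrt\eta$, and zero elsewhere. Then $\{|G-G'|\}\le C\eta^{3/2}$. So $e(P)$ differs from the symmetric upper left block of $\{G'\}$ by $O(\eta^{3/2}+\delta\eta+\delta^2)$. Taylor expansion gives
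$$W(I+G)\ge\tfrac12Q_3(G')-o(1)|G|^2 .$$
By Jensen's inequality,
$$\tfrac12Q_2(e(P))\le\{W(A)\}+o(1)\eta^2+C\delta^2\eta .$$
Integration in $P$ yields (7.2). ∎

**Theorem 7.2.** *Assume (1.1) and $\kappa\not\equiv0$. For small $h$ and $0<\delta\le h^2$,*
$$c\min\{h^6,\delta^2h\}\le\inf\mathcal I_{\delta,h}\le C\min\{h^6,\delta^2h^{2/3}\}.\tag{7.4}$$
*If $h^{5/2}\ll\delta\ll h^2$, then*
$$\lim_{h\to0}\frac{\inf\mathcal I_{\delta,h}}{h^6}=\frac{\mathbb E}{201600}\int_0^\ell\kappa^2k^4\,dx.\tag{7.5}$$

*Proof.* **Step 1: upper bounds.** Take $u$ from Lemma 6.1 with $q=1/\varepsilon$. Then $|\Pi_u-B|\le C\varepsilon$, and the deformation $u+z\nu_u$ has energy at most $C\delta^2h^{2/3}$.

For the other bound, put
$$g:=\frac{\kappa k^2}6\Big(y^3-\frac3{20}h^2y\Big).$$
Let $\Gamma$ be a planar arclength curve with frame $(d_1,d_2)$ and curvature $\kappa+\kappa k^2h^2/40$. Define
$$v:=\Gamma-\frac{kk'y^4}{24}\,d_1+\Big(y-\frac{k^2y^3}6-\sigma\int_0^yg\,dy\Big)d_2+\frac{ky^2}2\,e_3 .$$
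Then
$$v_x=(J+g)\,d_1-\frac{kk'y^3}3\,d_2+\frac{k'y^2}2\,e_3+O(h^4),$$
$$v_y=-\frac{kk'y^3}6\,d_1+\Big(1-\frac{k^2y^2}2-\sigma g\Big)d_2+ky\,e_3 .$$
So the strain of $v$ in the frame $(\tau,n)$ is $\mathrm{diag}(g,-\sigma g)+O(h^4)$. Its second fundamental form is $B+O(h)$.

For $U:=v+z(1-\sigma g)\nu_v$ it follows that
$$\nabla U(I-zB)^{-1}=\big(\nabla v\,\big|\,(1-\sigma g)\nu_v\big)+O(\delta h).$$
The energy density is therefore $O(h^6)$. If $\delta\ll h^2$, it equals $\frac12\mathbb Eg^2+o(h^6)$. Since
$$\int_{-1/2}^{1/2}\Big(s^3-\frac3{20}s\Big)^2ds=\frac1{2800},\tag{7.6}$$
we obtain the upper bounds in (7.4) and (7.5).

**Step 2: the compatibility condition.** Let $E\le C_0\min\{h^6,\delta^2h\}$, and take $v,e,\eta$ from Lemma 7.1. Put $\beta:=\eta/\delta$ and $\mathsf m:=E'/\delta^2$, so that $\frac1h\int\beta^2\le C\mathsf m$.

Let $L,M,N$ now denote the entries of $\Pi_v$. By (7.1), the functions $L$, $M$ and $N-k$ are $O(\beta+h)$. The tangential part of $\nabla^2v$ is $O(\beta)$. Since
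$$\partial_2(\Pi_v)_{i1}-\partial_1(\Pi_v)_{i2}=\partial_2\nu_v\cdot\partial_{i1}v-\partial_1\nu_v\cdot\partial_{i2}v,$$
equation (2.1) holds with an error $O(\beta+\beta^2)$. Furthermore,
$$-\big(\partial_{22}e_{11}-2\partial_{12}e_{12}+\partial_{11}e_{22}\big)=\partial_{11}v\cdot\partial_{22}v-|\partial_{12}v|^2=kL+O(\beta^2+h^2).\tag{7.7}$$

Fix $\phi\in C_c^\infty(0,\ell)$ and $\chi\in C_c^\infty(-\frac12,\frac12)$. Test (7.7) with $\phi(x)\chi'(s)$, whose Euclidean Hessian is $h^{-2}\phi\chi'''\,n\otimes n+O(h^{-1})$. By the approximate form of (2.1),
$$\int_\omega k\phi\chi'JL=-h\int_\omega k\phi\chi\,(JL)_y=h\int_\omega\kappa k^2\phi\chi+h\,O(h+\sqrt{\mathsf m}+\mathsf m).$$
With $g_h:=h^{-3}\,e\tau\cdot\tau$, we conclude that
$$\Big|\int_\omega\big(\kappa k^2\phi\chi+g_h\,\phi\chi'''\big)\Big|\le C\Big(\frac{\sqrt{E'}}{h^2}+\frac{\mathsf m}h+\sqrt{\mathsf m}+h\Big).\tag{7.8}$$

**Step 3: lower bounds.** Choose $\phi,\chi$ with $\int\kappa k^2\phi\chi=1$. Suppose that $E\le c_0\min\{h^6,\delta^2h\}$, with $c_0\le1$. Then $\|g_h\|_{L^2}\le C\sqrt{c_0}+o(1)$ and $\mathsf m/h\le Cc_0+o(1)$. So (7.8) gives $1\le C\sqrt{c_0}+o(1)$, which is impossible for small $c_0$. This proves (7.4).

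Now let $h^{5/2}\ll\delta\ll h^2$ and $E\le Ch^6$. The right-hand side of (7.8) tends to zero. Extend $g_h$ by zero outside $S'$. A subsequence converges weakly in $L^2(\omega)$ to a function $\bar g$ with
$$\partial_s^3\bar g=\kappa k^2 .$$
Thus $\bar g(x,\cdot)$ is a cubic polynomial with leading coefficient $\kappa k^2/6$. The polynomial in (7.6) is orthogonal to all quadratics, so
$$\int_{-1/2}^{1/2}\bar g^2\,ds\ge\frac{\kappa^2k^4}{36\cdot2800}.$$
Finally, (7.2) and $Q_2(e)\ge\mathbb E\,h^6g_h^2$ give $\liminf h^{-6}E\ge\frac{\mathbb E}2\int_\omega\bar g^2$. This proves (7.5). ∎
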